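\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem*{queintro}{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{{\bar\partial}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ho}{\operatorname{Ho}(\operatorname{BiCo})}

\title{Pluripotential models from one exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

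\begin{document}

\begin{abstract}
We give short proofs of Stelzig's theorems on free bigraded models for the forms
on a complex manifold, including the existence, finiteness and uniqueness of
real minimal models in the holomorphically simply connected case. They are
derived from one short exact sequence attached to a map of bicomplexes. The
classification of bicomplexes, triangulated categories and obstruction theory
are not needed.
\end{abstract}
\maketitle

\section*{Introduction}

This note is concerned with the following

\begin{queintro}
How much machinery does it take to build a minimal bigraded model for the forms
on a complex manifold?
\end{queintro}

The complex-valued forms $A_X$ on a complex manifold $X$ are a
graded-commutative bigraded bidifferential algebra (cbba), on which conjugation
defines a real structure. Sullivan asked for a free model that retains all of
this, and Stelzig \cite{Ste25} constructed one. His equivalences are the maps
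that induce isomorphisms in both Bott--Chern and Aeppli cohomology,
\[
H_{BC}=\frac{\ker\del\cap\ker\delbar}{\im\del\delbar},\qquad
H_A=\frac{\ker\del\delbar}{\im\del+\im\delbar}.
\]
We call them simply \emph{quasi-isomorphisms}. Stelzig's answer consists of
three theorems, and we reprove all three.

\begin{thmintro}\label{A}
Real augmented cbba's form a model category whose weak equivalences are the
quasi-isomorphisms and whose fibrations are the surjections. It has a
functorial cofibrant replacement by nilpotent algebras. The same holds without
augmentations or without real structures.
\end{thmintro}

A cbba is \emph{nilpotent} if, as an algebra, it is free on a well-ordered set
of generators, and $\del$ and $\delbar$ of each generator are polynomials in
the earlier ones. A \emph{model} of $A$ is a quasi-isomorphism $M\to A$ with
$M$ nilpotent. It is \emph{minimal} if $\del\delbar M$ consists of decomposable
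elements. We call $M$ \emph{connected} if $M^{<0}=0$ and $M^0=\C$, and
\emph{simply connected} if also $M^1=0$. The central result is:

\begin{thmintro}\label{B}
Let $X$ be a compact connected complex manifold with $H_A^1(X)=0$. Then $A_X$
has a real connected minimal model which is finite dimensional in every degree.
Any two real connected minimal models of $A_X$ are isomorphic.
\end{thmintro}

We prove this for general cbba's, in Theorems \ref{unique} and \ref{exist}. The
third theorem explains the choice of equivalences. In it, $\Ho$ is the category
of bicomplexes modulo the maps that factor through a projective one.

\begin{thmintro}\label{C}
The following conditions on a map $f$ of bicomplexes are equivalent:
\begin{enumerate}
\item $f$ becomes invertible in $\Ho$;
\item $f$ is a quasi-isomorphism;
\item every additive functor that vanishes on projectives inverts $f$.
\end{enumerate}
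For a map of bounded bicomplexes, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{3}
\item $H_\del(f)$ and $H_\delbar(f)$ are isomorphisms.
\end{enumerate}
\end{thmintro}

Here is the idea. Any map of bicomplexes $f:B\to A$ extends to a
quasi-isomorphism $E\to A$, where $B\subseteq E$ and $\del\delbar E\subseteq B$.
For $V=E/B$, the definitions of $H_A$ and $H_{BC}$ give at once an exact
sequence
\[
0\longrightarrow\coker H_A(f)\longrightarrow V/(\del V+\delbar V)
\overset{\del\delbar}{\longrightarrow}\ker H_{BC}(f)\longrightarrow 0 .
\]
So $V$ vanishes if $f$ is a quasi-isomorphism, which gives Theorem \ref{C}. If
$f$ is a map of algebras, we adjoin to $B$ the lowest degree of $V$, together
with its differentials, as free generators. The exact sequence and the Leibniz
rule show that doing this twice raises the lowest degree of $V$. The algebra so
obtained is minimal for degree reasons, which gives the model in Theorem
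\ref{B}.

\medskip\noindent\textbf{Related works.}
The construction in \cite{Ste25} attaches squares, computes their effect on
cohomology case by case, and then divides out redundant generators. Hu
\cite{Hu25}, working with first quadrant algebras, removed this last step. He
extends a partial model by a truncation of its mapping cone, and controls the
result by distinguished triangles and an obstruction theory for twisted Hirsch
extensions. His is the closest earlier work. Our $V$ is a minimal model of the
cone, so the generators we adjoin are essentially Hu's. The inductive
hypothesis and the use of two rounds in each degree are already in
\cite{Ste25}. We therefore claim no novelty for the plan of the induction. The
simplification lies in its proof: keeping $V$ inside an actual inclusion
$B\subseteq E$ lets Lemmas \ref{key} and \ref{twice} replace the cohomology
computations of the one approach and the homotopical apparatus of the other.
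Our proof of uniqueness needs neither homotopies nor Theorem \ref{A}.

Several auxiliary ideas are borrowed. The module point of view and the
splitting off of squares come from \cite{DGMS75}, \cite{KQ20}, \cite{Ste21},
and formula \eqref{hat} is a variant of one in \cite{Ste25}. Lemma \ref{surj}
is the usual device for making a map surjective \cite{BG76}, \cite{FHT01}, and
the retract argument in \S\ref{sec:model} is standard \cite{Hov99}. Studying
minimal objects through sections of equivalences goes back at least to
\cite{Roi94}.

\medskip\noindent\textbf{What is not proved here.}
We use two classical analytic facts about a compact connected complex manifold
$X$: its pluriharmonic functions are constant, by the maximum principle, and
$H_A(X)$ is finite dimensional \cite{Sch07}, \cite{Ang14}. No result of
\cite{Ste25} or \cite{Hu25} is used.

\medskip\noindent\textbf{Notations and conventions.}
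Bicomplexes are $\Z^2$-graded complex vector spaces with anticommuting
differentials $\del,\delbar$ of bidegrees $(1,0)$ and $(0,1)$. They need not be
bounded. Subspaces and bases are bigraded, and a single superscript is a total
degree. An element is \emph{closed} if both $\del$ and $\delbar$ kill it. For a
subspace $W$ of a bicomplex we put $JW=\del W+\delbar W$, so that
$J^2W=\del\delbar W$ and $J^3W=0$.

A real structure is an antilinear involution $\sigma$ that exchanges the
bidegrees $(p,q)$ and $(q,p)$ and satisfies $\sigma\del=\delbar\sigma$. On an
algebra it is also multiplicative. All constructions below apply to real
objects, for the following reason. The choices we make are linear projections
(whose kernels serve as complements), retractions and lifts. If the data are
real and $h$ is such a choice, then $\frac12(h+\sigma h\sigma)$ is a real one.

\section{Sums}

\subsection{Free bicomplexes}
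Bicomplexes are the bigraded modules over the exterior algebra
$\square=\Lambda(\del,\delbar)$. The \emph{free} ones are those of the form
$\square\otimes U$, with $U$ a bigraded vector space.

\begin{lem}\label{free}
Let $P=\square\otimes U$ and let $B$ be any bicomplex.
\begin{enumerate}
\item $P$ is projective and injective, and there is a natural embedding
$\iota:B\to I(B)$ into a free bicomplex.
\item The closed elements of $P$ are $\del\delbar\otimes U$, and the functors
$H_{BC}$, $H_A$, $H_\del$, $H_\delbar$ vanish on all projectives.
\item $\Lambda^nP\otimes B$ is projective for every $n\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Maps of bicomplexes $P\to B$ correspond to linear maps $U\to B$, so $P$ is
projective. Comparing components shows that maps of bicomplexes $B\to P$
correspond to linear maps $h:B\to U$ of bidegree $(-1,-1)$, by the formula
\begin{equation}\label{hat}
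b\longmapsto 1\otimes h(\del\delbar b)-\del\otimes h(\delbar b)
+\delbar\otimes h(\del b)+\del\delbar\otimes h(b).
\end{equation}
Linear maps extend from subspaces, so $P$ is injective. Taking for $U$ a
shifted copy of $B$ and for $h$ the identity gives $\iota$. If $B$ is real, we
equip this copy with the conjugation $-\sigma$, which makes $\iota$ real.

(2) This is clear for $P$, and projectives are summands of free bicomplexes.

(3) The map of bicomplexes $\square\otimes(U\otimes B)\to P\otimes B$ that
extends the inclusion of $U\otimes B$ is unitriangular with respect to the
basis $1,\del,\delbar,\del\delbar$ of $\square$. So $P\otimes B$ is free. In
characteristic zero, $\Lambda^nP\otimes B$ is a summand of
$P\otimes(P^{\otimes(n-1)}\otimes B)$.
\end{proof}

\subsection{Minimal factorizations}

\begin{definition}
A \textbf{minimal factorization} of a map of bicomplexes $f:B\to A$ is an
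extension of $f$ to a quasi-isomorphism $E\to A$, where $B\subseteq E$ and
$\del\delbar E\subseteq B$. Its \textbf{defect} is the bicomplex $V=E/B$. Note
that $J^2V=0$.
\end{definition}

\begin{lem}\label{fact}
Embed $B$ in $G=A\oplus I(B)$ by $(f,\iota)$. Then $G=E\oplus P$, where $P$ is
free, $B\subseteq E$ and $\del\delbar E\subseteq B$. In particular, the
projection $E\to A$ is a minimal factorization of $f$.
\end{lem}

\begin{proof}
Let $U\subseteq G$ be a complement to $\{x\in G\mid\del\delbar x\in B\}$. The
induced map $\square\otimes U\to G/B$ is injective on the closed elements
$\del\delbar\otimes U$. It is therefore injective, because every nonzero
bicomplex has a nonzero closed element. By Lemma \ref{free}(1) it splits:
$G/B=(\square\otimes U)\oplus V$. The first summand contains
$\del\delbar(G/B)=\del\delbar U$, so $\del\delbar V=0$. Take for $E$ the
preimage of $V$, and for $P$ the image of $\square\otimes U$ in $G$. Both
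$E\to G$ and $G\to A$ are quasi-isomorphisms by Lemma \ref{free}(2).
\end{proof}

\begin{lem}[The exact sequence]\label{key}
For any minimal factorization of $f$ and any $j\in\Z$, the map
$\delta(e)=[\del\delbar e]\in H_{BC}(B)$, defined for $e\in E$, induces an
exact sequence
\[
0\longrightarrow\coker H_A^j(f)\longrightarrow(V/JV)^j
\overset{\delta}{\longrightarrow}\ker H_{BC}^{j+2}(f)\longrightarrow0 .
\]
\end{lem}

\begin{proof}
As $E\to A$ is a quasi-isomorphism, we may replace $f$ by the inclusion
$B\subseteq E$. The image of $\delta$ is then $\ker H_{BC}(f)$ by definition.
Its kernel is $B+K$, where $K=\ker(\del\delbar|_E)\supseteq JE$. Finally,
$V/JV=E/(B+JE)$, and
\[
(B+K)/(B+JE)\cong K/\big((K\cap B)+JE\big)=\coker H_A(f).\qedhere
\]
\end{proof}

\subsection{Quasi-isomorphisms}
As in \cite{Hu25}, we call $f$ \textbf{$k$-connected} if $H_A^j(f)$ is
surjective and $H_{BC}^{j+2}(f)$ is injective for all $j<k$.

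\begin{cor}\label{conn}
Let $V$ be the defect of a minimal factorization of $f:B\to A$.
\begin{enumerate}
\item $f$ is $k$-connected if and only if $V^{<k}=0$.
\item If $f$ is $k$-connected for all $k$, then $A\oplus I(B)=B\oplus P$ with
$P$ free. Hence every additive functor that vanishes on projectives inverts
$f$, and in particular $f$ is a quasi-isomorphism.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{key}, $f$ is $k$-connected if and only if $V=JV$ in degrees $<k$.
In that case $V=JV=J^2V=0$ in these degrees. This proves (1). In (2) we thus
have $E=B$ in Lemma \ref{fact}, and $f$ is the composite of the inclusion
$B\to B\oplus P$ and the projection $A\oplus I(B)\to A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The functor to $\Ho$ is additive and vanishes on projectives, and every other
such functor factors through it. So (1) and (3) are equivalent. Lemma
\ref{free}(2) shows that (3) implies (2) and (4), and Corollary \ref{conn}
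shows that (2) implies (3).

Assume (4) for a map of bounded bicomplexes. The defect $V$ given by Lemma
\ref{fact} is bounded, and $H_\del(V)=H_\delbar(V)=0$ by the long exact
sequences of $B\subseteq E$. Suppose that $V\neq JV$, and pick
$v\in V^{p,q}\setminus JV$ with $p$ maximal. Since $\delbar\del v=0$, we have
$\del v=\delbar w$ for some $w\in V^{p+1,q-1}$. By maximality $w\in JV$, so
$\del v\in J^2V=0$. But then $v\in\del V$, a contradiction. Thus
$V=JV=J^2V=0$, and Corollary \ref{conn} gives (3).
\end{proof}

\begin{cor}\label{lift}
A surjective quasi-isomorphism $f:B\to A$ has the right lifting property with
respect to all inclusions of bicomplexes.
\end{cor}

\begin{proof}
The projection $\pi:A\oplus I(B)\to A$ has this property, because $I(B)$ is
injective. Write $A\oplus I(B)=B\oplus P$ with $P$ free. Since $f$ is
surjective, $\pi|_P=fq$ for some $q:P\to B$. The map $(\Id,q):B\oplus P\to B$
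exhibits $f$ as a retract of $\pi$.
\end{proof}

\section{Products}

\subsection{Adjoining a bicomplex}
Let $M$ be a cbba and let $E\supseteq M$ be a bicomplex. Write $E=M\oplus U$ as
bigraded vector spaces and put
\[
M[E]:=M\otimes\Lambda U\supseteq E .
\]
The differentials of $E$ extend uniquely to derivations of $M[E]$. These square
to zero and anticommute, since they do so on generators. A map of cbba's
$M[E]\to A$ is the same thing as a map of bicomplexes $E\to A$ whose
restriction to $M$ is a map of cbba's. In particular $M[E]$ depends
functorially on the pair $M\subseteq E$, and not on $U$.

If $JE\subseteq M$, we call $M\subseteq M[E]$ a \emph{Hirsch extension}. A
\emph{nilpotent extension} is a possibly transfinite composite of Hirsch
extensions, all of them real in the real case. The nilpotent algebras are the
nilpotent extensions of $\C$. Every $M\subseteq M[E]$ is a nilpotent extension,
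in three steps given by
\[
M\subseteq M+J^2E\subseteq M+JE\subseteq E .
\]

\begin{lem}\label{nil}
Nilpotent extensions have the left lifting property with respect to surjective
quasi-isomorphisms of cbba's.
\end{lem}

\begin{proof}
For $M\subseteq M[E]$, combine Corollary \ref{lift} with the universal property
above. Left lifting properties pass to transfinite composites.
\end{proof}

\begin{lem}\label{surj}
Let $P$ be a free bicomplex. The inclusion $i:M\to M\otimes\Lambda P$ and the
retraction $r:M\otimes\Lambda P\to M$ that kills $P$ are quasi-isomorphisms,
and $i$ has the left lifting property with respect to all surjections. Every
map of cbba's $f:M\to A$ extends naturally to a surjection
$\tilde f:M\otimes\Lambda(\square\otimes A)\to A$.
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{free}(2) and (3), and the second from
the projectivity of $P$. For the third, put $\tilde f(1\otimes a)=a$ on the
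generators of $\square\otimes A$.
\end{proof}

\subsection{The model structure}\label{sec:model}

\begin{proof}[Proof of Theorem \ref{A}]
The augmented category is the category of objects over $\C$, so it inherits
the model structure and the factorizations. We may therefore ignore
augmentations. Define the cofibrations by the left lifting property with
respect to surjective quasi-isomorphisms. Limits and colimits exist, as in any
category of algebras, and the retract and two-out-of-three axioms are clear.

Lemma \ref{surj} factors any $f:B\to A$ functorially as $\tilde f\circ i$, an
acyclic cofibration followed by a fibration. If $f$ is itself an acyclic
cofibration, then $\tilde f$ is a surjective quasi-isomorphism, and lifting $f$
against it exhibits $f$ as a retract of $i$. So $f$ lifts against all
fibrations.

It remains to construct the other factorization. Put $B_0=B$ and $f_0=f$. Given
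$f_n:B_n\to A$, embed $B_n$ in $G_n=A\oplus I(B_n)$ by $(f_n,\iota)$. Put
$B_{n+1}=B_n[G_n]$, and let $f_{n+1}$ be induced by the projection $G_n\to A$.
This gives a functorial chain over $A$,
\[
B_0\subseteq G_0\subseteq B_1\subseteq G_1\subseteq\cdots .
\]
As the union of the $B_n$, its colimit $B_\infty$ is a nilpotent extension of
$B$, hence a cofibration by Lemma \ref{nil}. As the union of the $G_n$, it maps
to $A$ by a surjective quasi-isomorphism, because each $G_n$ does and $H_A$ and
$H_{BC}$ commute with increasing unions. For $B=\C$ we obtain a nilpotent
cofibrant replacement of $A$.
\end{proof}

\subsection{Minimal models are unique}
For a connected cbba $M$, put $M^+=M^{>0}$ and $QM=M^+/(M^+)^2$. Minimality
says that $\del\delbar=0$ on the bicomplex $QM$.

\begin{prop}\label{iso}
A quasi-isomorphism $f:M\to N$ of connected minimal cbba's is an isomorphism.
\end{prop}

\begin{proof}
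Let $P=\square\otimes N^+$. As in Lemma \ref{surj}, $f$ extends to a surjective
quasi-isomorphism $\tilde f:M\otimes\Lambda P\to N$, and this has a section $s$
by Lemma \ref{nil}. Then $f'=rs:N\to M$ is a quasi-isomorphism. Since
$Q(M\otimes\Lambda P)=QM\oplus P$, the equation $\tilde fs=\Id$ gives
\[
\Id_{QN}=Q(ff')+\nu,
\]
where $\nu$ is a composite of maps of bicomplexes $QN\to P\to QN$. The first of
these maps lands in $\ker(\del\delbar|_P)=JP$, because $N$ is minimal. Hence
$\nu(QN)\subseteq J(QN)$ and $\nu^2(QN)\subseteq J^2(QN)=0$, so that $Q(ff')$
is invertible. It follows that $ff'$ is invertible on each quotient
$(N^+)^n/(N^+)^{n+1}\cong\Lambda^nQN$. This filtration is finite in every
degree, so $ff'$ is an automorphism.

In particular $f'$ is injective. The same argument, applied to $f'$, gives an
$f''$ such that $f'f''$ is an automorphism, so $f'$ is also surjective. Thus
$f'$ is an isomorphism, and so is $f$.
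\end{proof}

\begin{thm}\label{unique}
Any two connected minimal models $\varphi:M\to A$ and $\psi:N\to A$ of a cbba
are isomorphic. If both are real, the isomorphism can be chosen real.
\end{thm}

\begin{proof}
By Lemma \ref{nil}, $\varphi=\tilde\psi\ell$ for some
$\ell:M\to N\otimes\Lambda(\square\otimes A)$. The composite $r\ell:M\to N$ is a
quasi-isomorphism, and Proposition \ref{iso} applies.
\end{proof}

\begin{rem}
The isomorphism commutes with the maps to $A$ up to homotopy in the sense of
\cite{Ste25}. Indeed, let $\Omega=\Lambda(t,\del t,\delbar t,\del\delbar t)$
with $t$ of bidegree $(0,0)$. Map $N\otimes\Lambda(\square\otimes A)$ to
$\Omega\otimes A$ by $\psi$ on $N$ and by $1\otimes a\mapsto t\otimes a$.
Precomposed with $\ell$, this map evaluates to $\psi r\ell$ at $t=0$ and to
$\varphi$ at $t=1$.
\end{rem}

\subsection{Minimal models exist}
Let $k\geq2$, let $M$ be a simply connected cbba, and let $\varphi:M\to A$ be a
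$k$-connected map of cbba's. Choose a minimal factorization $M\subseteq E\to A$.
Its defect $V$ vanishes in degrees $<k$. Put
\[
F:=M+E^k+J(E^k),\qquad M':=M[F].
\]
Here $F$ is a sub-bicomplex of $E$ because $\del\delbar E\subseteq M$. Let
$\varphi':M'\to A$ be induced by $F\subseteq E\to A$. We say that
$(M',\varphi')$ arises from $(M,\varphi)$ by a \textbf{pass in degree $k$}. Its
new generators lie in degrees $k$ and $k+1$: we have
$F=M\oplus U^k\oplus U^{k+1}$, where $U^k\cong V^k$ and $U^{k+1}\cong J(V^k)$.

\begin{lem}[Two passes suffice]\label{twice}
Let $M'\subseteq E'\to A$ be a minimal factorization of $\varphi'$, with defect
$V'$.
\begin{enumerate}
\item The algebra $M'$ is simply connected, $\varphi'$ is $k$-connected, and
$V'$ has no nonzero closed element of degree $k$.
\item If $V$ has no nonzero closed element of degree $k$, then $\varphi'$ is
$(k+1)$-connected.
\end{enumerate}
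\end{lem}

\begin{proof}
All elements of positive degree in $M'$ have degree at least $2$. So $M'$ is
simply connected, and products involving a new generator do not appear below
degree $k+2$:
\begin{equation}\label{low}
(M')^{\leq k+1}=F^{\leq k+1}.
\end{equation}
Moreover, $F\subseteq E\to A$ is a minimal factorization whose defect vanishes
in degrees $\leq k$, so $F\to A$ is $(k+1)$-connected by Corollary
\ref{conn}(1). Since $F\subseteq M'$, this has two consequences:
\begin{itemize}
\item[(a)] $H_A^{\leq k}(\varphi')$ is surjective.
\item[(b)] A closed element of $F^{\leq k+2}$ that becomes $\del\delbar$-exact
in $A$ lies in $\del\delbar M'$.
\end{itemize}

(1) By (a), (b) and \eqref{low}, $\varphi'$ is $k$-connected. Thus
$(V')^{<k}=0$, and Lemma \ref{key} together with (a) shows that $\delta$ is
injective on $(V')^k$. Let $e\in(E')^k$ represent a closed element of $V'$.
Then $\delbar e\in(M')^{k+1}=F^{k+1}$, and so $\del\delbar e\in F$. This element
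becomes $\del\delbar$-exact in $A$, so $\delta(e)=0$ by (b). Hence $e\in M'$.

(2) By (1), (a) and (b), it suffices to show that every closed
$c\in(M')^{k+2}$ lies in $M$. Let $(u_i)$ be a basis of $U^k$, and let $(v_i)$
be the corresponding basis of $V^k$. For degree reasons, $c$ is a linear
combination of an element of $M$, of terms $mu_i$ with $m\in M^2$ and, if
$k=2$, of terms $u_iu_j$. Let $c_i\in(M')^2$ be the formal partial derivative
of $c$ with respect to $u_i$. Consider the decomposition
\[
(M')^{k+3}=(M\otimes\Lambda U^k)^{k+3}\ \oplus\ \big((M')^2\otimes U^{k+1}\big),
\]
and identify $U^{k+1}$ with $J(V^k)$. By the Leibniz rule, the components of
$\del c$ and $\delbar c$ in the second summand are
\[
\sum_i c_i\otimes\del v_i\qquad\text{and}\qquad\sum_i c_i\otimes\delbar v_i .
\]
Both vanish. The hypothesis on $V$ says that the pairs $(\del v_i,\delbar v_i)$
are linearly independent, so all $c_i$ are zero. In characteristic zero this
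means that $c\in M$.
\end{proof}

\begin{thm}\label{exist}
Let $A$ be a cbba whose unit $\C\to A$ induces an isomorphism in
$H_A^{\leq1}$. Then $A$ has a simply connected minimal model $\varphi:M\to A$.
It can be chosen real if $A$ is real, and it is finite dimensional in every
degree if $H_A(A)$ is.
\end{thm}

\begin{proof}
The unit $\varphi_2:M_2=\C\to A$ is $2$-connected: $H_A^{\leq1}(\varphi_2)$ is
surjective, and $H_{BC}(\varphi_2)$ is injective since $1\notin JA$. Given a
$k$-connected map $\varphi_k:M_k\to A$, let $\varphi_{k+1}:M_{k+1}\to A$ be the
result of two passes in degree $k$. It is $(k+1)$-connected, by Lemma
\ref{twice}(1) for the first pass and Lemma \ref{twice}(2) for the second. The
union $M=\bigcup M_k$ is simply connected and nilpotent. The map
$\varphi:M\to A$ is $k$-connected for all $k$, hence a quasi-isomorphism by
Corollary \ref{conn}(2). If $A$ is real, we make real choices throughout.

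By induction, $M_{k+1}$ is generated in degrees $\leq k+1$. If $u$ is a
generator added in passing from $M_k$ to $M_{k+1}$, then $\del\delbar u$ is an
element of $M_{k+1}$ of degree at least $k+2$, and so it is decomposable. Thus
$M$ is minimal.

Finally, suppose that $H_A(A)$ is finite dimensional in every degree. A pass in
degree $k$, applied to an algebra $N$, adds at most $3\dim V^k$ generators.
Since $(JV)^k=0$, Lemma \ref{key} gives
\[
\dim V^k\leq\dim H_A^k(A)+\dim N^{k+2}.
\]
So every $M_k$ is finitely generated, and $M$ agrees with $M_k$ in degrees
$<k$.
\end{proof}

A connected cbba has exactly one augmentation, so $\varphi$ is compatible with
every augmentation of $A$.

\begin{proof}[Proof of Theorem \ref{B}]
We have $H_A^{<0}(X)=0$ for degree reasons, $H_A^0(X)=\C$ because pluriharmonic
functions are constant, and $H_A^1(X)=0$ by assumption. Also $H_A(X)$ is finite
dimensional. Apply Theorems \ref{exist} and \ref{unique} to the real cbba
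$A_X$.
\end{proof}

\section{An example}

One pass in each degree would not be enough. Let $X=\mathbb{CP}^1$. The first
pass in degree $2$ adjoins a closed generator $y$ of bidegree $(1,1)$, which
maps to a K\"ahler form. It creates a class
$[y^2]\in\ker H_{BC}^4(\varphi')$, so the new defect is again nonzero in degree
$2$. By Lemma \ref{key} it is spanned there by one element $z$, which we may
scale so that $\del\delbar z=iy^2$. As Lemma \ref{twice}(1) predicts, $z$ is
not closed in the defect. The second pass yields
\[
M_3=\Lambda(y,z,\del z,\delbar z\mid\del\delbar z=iy^2),
\]
which is the model of $\mathbb{CP}^1$ given in \cite{Ste25}.

\end{document}
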